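\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lapl}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[One measurement for Yang-Mills connections]{Calder\'on problem for Yang-Mills connections with one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single boundary measurement for the connection Laplacian, made on an arbitrary open part of the boundary of a smooth compact Riemannian manifold, determines a Yang-Mills connection of any rank together with its bundle. The Dirichlet datum is explicit, does not depend on the connection or the metric, and may have any finite order of smoothness. If the measurement is made on the whole boundary, the recovery is Lipschitz stable under a priori bounds.

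For rank $m \geq 3$ the datum cannot be $C^\infty$. In dimension $n$, we prove that at least $m/2$ smooth measurements are needed, and that $nm+1$ suffice if the last one is chosen after the others have been made.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n \geq 2$ with non-empty boundary, and $\Gamma \subset \partial M$ is a non-empty open set. Let $A$ be a smooth unitary connection on a Hermitian bundle $E$ of rank $m$, with covariant derivative $\nabla^A$ and connection Laplacian $\Lapl_A = (\nabla^A)^*\nabla^A$. A \emph{measurement} consists of choosing one section $f$ of $E|_{\partial M}$, solving
\[
\Lapl_A u = 0, \qquad u|_{\partial M} = f,
\]
and recording $\Lambda_A f = \nabla^A_\nu u$ on $\Gamma$. Here $\nu$ is the outer unit normal and $\Lambda_A$ is the Dirichlet-to-Neumann (DN) map. We ask how many measurements are needed to identify $A$, up to a gauge transformation equal to the identity on $\Gamma$, when $A$ solves the Yang-Mills equation $D_A^*F_A = 0$.

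Ceki\'c \cite[Theorem 1.3]{cek} proved that the measurements for \emph{all} $f \in C_0^\infty(\Gamma;E)$ determine a Yang-Mills connection and its bundle. Much is now known without the Yang-Mills equation. Surfaces with full data are treated in \cite{AGTU} and real-analytic bundles in \cite{GK}. Following the solution of the smooth anisotropic Calder\'on problem \cite{OA1}, the local DN map was shown, for $n \geq 3$, to determine both the metric and a unitary connection on the trivial bundle of rank two \cite{OA2}. The case of the trivial line bundle, with complex connections and potentials, is settled in \cite{CFKU}. All these results use infinitely many measurements.

\subsection{Motivation.}
A general connection depends on functions of $n$ variables, and one measurement does not determine it (Remark \ref{rem:YM}). A Yang-Mills connection depends only on functions of $n-1$ variables, as does a measurement, so one may hope for more.

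There is a step in this direction in \cite[Theorems 1.1 and 1.2]{cek}. Once the boundary jets of the connection have been read off from the symbol of $\Lambda_A$, a single $m \times m$ matrix solution is shown there to determine a connection on the trivial bundle, provided that $m=1$ or $g$ is analytic. The case $n=2$ was added in \cite{cek2}. The remaining smooth cases were left open in \cite[Remark 5.2]{cek}, because the method needs unique continuation for the determinant of the matrix solution. We remove these restrictions, and we also dispense with the knowledge of the symbol.

\subsection{Uniqueness from one measurement.}
For $r \in \mathbb{N} \cup \{\infty\}$, let $C^r_\Gamma$ be the closure of $C_0^\infty(\Gamma;E)$ in $C^r(\partial M;E)$.

\begin{theorem}[One measurement]\label{thm:one}
For every integer $r \geq 1$ there is a section $f \in C^r_\Gamma$, independent of $g$, with the following property. Let $E'$ be a Hermitian bundle over $M$, identified with $E$ over a neighbourhood of $\overline{\Gamma}$ in $\partial M$, and let $A$ and $B$ be unitary Yang-Mills connections on $E$ and $E'$. If
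\[
\Lambda_A f = \Lambda_B f \quad \text{on } \Gamma,
\]
then there is a unitary isomorphism $H: E' \to E$ with $H|_\Gamma = Id$ and $H^*A = B$.

Moreover, every $f$ in a residual subset of $C^r_\Gamma$ has this property.
\end{theorem}

One may take the lacunary series \eqref{eq:f}. By density and an exhaustion of $\Gamma$, the theorem contains \cite[Theorem 1.3]{cek}. Theorem \ref{thm:general} is a more general version, in which the connections need not be unitary and nothing is assumed on $\partial M \setminus \Gamma$.

The proof has two parts. First, the singularities of the response determine the connection to first order at the boundary. We say that $A$ and $B$ \emph{agree to first order} on an open set $W \subset \partial M$ if they induce the same connection over $W$ and $F_A(\nu,\cdot) = F_B(\nu,\cdot)$ there. The second part is the next theorem. A \emph{solution} for $A$ is a section $u \in H^1(M;E)$ with $\Lapl_A u = 0$, and its \emph{Cauchy data} are $(u, \nabla^A_\nu u)$.

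\begin{theorem}\label{thm:cont}
Let $A$ and $B$ be Yang-Mills connections, not necessarily unitary, on bundles $E$ and $E'$ identified over an open set $W \subset \partial M$. Suppose that they agree to first order on $W$. Let $u_j$ and $v_j$ be finitely many solutions for $A$ and $B$ respectively, such that $u_j$ and $v_j$ have the same Cauchy data on $W$. Assume that for some $p \in W$:
\begin{enumerate}
\item[(N)] no non-zero $A$-parallel endomorphism of $E$, defined on a connected neighbourhood of $p$ in $M$, annihilates all the $u_j$.
\end{enumerate}
Then there is an isomorphism $H: E' \to E$ with $H^*A = B$, $Hv_j = u_j$ for all $j$, and $H = Id$ near $p$ in $W$. It is unitary if $A$, $B$ and the identification are.
\end{theorem}

Condition (N) holds if the $u_j$ are the columns of a smooth matrix solution that is invertible at $p$. This settles the case left open in \cite[Remark 5.2]{cek}, with no analysis of determinants. If the only parallel endomorphisms near $p$ are scalars, then any one non-zero solution satisfies (N).

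To prove Theorem \ref{thm:cont} we continue the gauge transformation in radial gauges, by a Carleman estimate for a coupled PDE-ODE system. Such systems were used for Einstein metrics in \cite{biq, alex, WY}, and radial gauges were used for unique continuation of instantons in \cite{SW}. The continuation may be multivalued, and the measured solution rules this out. The idea of packing many experiments into one singular source appears for the wave equation in \cite{HLO}. For finitely many measurements in finite dimensional classes see \cite{AS, APSS}, and for a single random measurement see \cite{rand}.

\subsection{Lipschitz stability.}
For general potentials, even the whole DN map gives at best logarithmic stability \cite{man}. For Yang-Mills connections one measurement gives a Lipschitz estimate.

\begin{theorem}\label{thm:stab}
Let $\Gamma = \partial M$, let $s > 1$ be a non-integer, and let $f$ be given by \eqref{eq:f} with $\chi = 1$. Let $\mathcal{K}$ be a set of unitary Yang-Mills connections on $E$ that is bounded in $C^\infty$. Then there is $C>0$ such that for all $A, B \in \mathcal{K}$,
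\[
\|H^*A - B\|_{L^2(M)} \leq C\, \|\Lambda_A f - \Lambda_B f\|_{C^s(\partial M)}
\]
for some unitary automorphism $H$ with $H|_{\partial M} = Id$.
\end{theorem}

The right hand side is finite, since $f \in C^s$ and $\Lambda_A - \Lambda_B$ has order zero. The proof follows the familiar route through uniqueness, injectivity of the linearisation and compactness (cf.\ \cite{StU}). We obtain the injectivity by applying the uniqueness theorem to a non-unitary connection on $E \oplus E$.

\subsection{Smooth measurements.}
It is natural to ask whether $r = \infty$ is allowed in Theorem \ref{thm:one}. For $m \geq 3$ it is not, but finitely many smooth measurements are still enough.

\begin{theorem}\label{thm:smooth}
\emph{(a)} Let $2N < m$, and let $f_1, \dotsc, f_N \in H^{1/2}(\partial M;E)$ be smooth on some non-empty open subset of $\Gamma$. For every unitary Yang-Mills connection $A$ on $E$ there is another one, $B$, with $\Lambda_A f_j = \Lambda_B f_j$ for all $j$, such that no $H$ satisfies both $H^*A = B$ and $H|_\Gamma = Id$.

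\emph{(b)} There are $f_1, \dotsc, f_{nm} \in C^\infty_\Gamma$ with the following property. Given any $\psi_1, \dotsc, \psi_{nm} \in C^\infty(\Gamma;E)$, there is a residual set of $f_0 \in C^\infty_\Gamma$ such that, for $A$ and $B$ as in Theorem \ref{thm:one}, the equalities
\[
\Lambda_A f_j = \Lambda_B f_j = \psi_j \quad (1 \leq j \leq nm), \qquad \Lambda_A f_0 = \Lambda_B f_0 \qquad \text{on } \Gamma
\]
imply the conclusion of that theorem.
\end{theorem}

Thus the number of smooth measurements needed is determined up to a factor depending only on $n$. The last datum in (b) depends on the responses to the earlier ones, and we do not know whether finitely many smooth data fixed in advance can suffice. Nor do we decide whether one smooth datum can suffice when $m \leq 2$.

\subsection{Organisation of the paper.}
Section 2 fixes notation and gauges. In Section 3 we carry out boundary determination from one measurement. Theorems \ref{thm:cont} and \ref{thm:one} are proved in Section 4, Theorem \ref{thm:stab} in Section 5 and Theorem \ref{thm:smooth} in Section 6. Appendix \ref{app:A} contains the factorisation of $\Lapl_A$ with uniform bounds, and Appendix \ref{app:B} two Baire category arguments.

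\section{Preliminaries}

\subsection{Yang-Mills connections and local expressions.}
All connections are smooth. For an arbitrary connection on a complex bundle we put $\Lapl_A = -\tr_g \nabla^A \nabla^A$, and we call $A$ Yang-Mills if
\begin{equation}\label{eq:YM}
g^{ij}\nabla^A_i (F_A)_{jk} = 0.
\end{equation}
These notions are invariant under all bundle isomorphisms, and for unitary $A$ they are the usual ones. We write $D_A$ for the exterior covariant derivative on endomorphism-valued forms, $\Delta = \dv \operatorname{grad}$, and $\alpha \cdot \beta = g^{ij}\alpha_i\beta_j$. In a local frame,
\begin{equation}\label{eq:local}
-\Lapl_A u = \Delta u + 2A \cdot du + (\dv A + A \cdot A)u.
\end{equation}

The relation $H^*A = B$ means $\nabla^A \circ H = H \circ \nabla^B$, that is, $H$ is a parallel section of $\operatorname{Hom}(E',E)$. A parallel section on a connected set is determined by its value at one point. If $A$ and $B$ are unitary and $H$ is unitary at one point, it is therefore unitary everywhere.

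\subsection{Fixing gauges.}
Near the boundary we use normal coordinates $(x,t)$, in which $g = dt^2 + g_t$. Greek indices refer to $x$. The \emph{temporal gauge} of a connection is obtained by extending a frame from $t = 0$ by parallel transport along $\partial_t$. In this gauge
\[
A = A_\alpha dx^\alpha, \qquad (F_A)_{t\alpha} = \partial_t A_\alpha, \qquad \nabla^A_\nu = -\partial_t.
\]
Where $E$ and $E'$ are identified we extend the same frame for both connections, and write $a = A - B$ for the difference of the two connection matrices. Agreement to first order then means that $a = \partial_t a = 0$ at $t = 0$.

In temporal gauges a parallel homomorphism is independent of $t$. Hence a parallel isomorphism over $W \times (0,\varepsilon)$ extends smoothly to a parallel isomorphism over $W \times [0,\varepsilon)$.

\subsection{A Carleman estimate.}
We use the following classical estimate \cite[Sections 28.2--28.3]{hor}. Let $\varrho_0$ be a smooth real function with $d\varrho_0 \neq 0$ on the closure of a small coordinate ball $U$, and let $\varrho = e^{\beta\varrho_0}$ with $\beta$ fixed and large. Then for all large $\tau$,
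\begin{equation}\label{eq:carleman}
\tau \|e^{\tau\varrho} z\|^2_{L^2} + \tau \|e^{\tau\varrho}\partial z\|_{L^2}^2 \leq C \|e^{\tau\varrho}\Delta z\|^2_{L^2}, \qquad z \in C_0^\infty(U).
\end{equation}
A standard consequence is the unique continuation property (UCP) for $\Lapl_A$: a solution on a connected open set that vanishes on a non-empty open subset is zero. Extending by zero, the same holds if its Cauchy data vanish on an open piece of the boundary.

\section{Boundary determination from one measurement}

\subsection{Two terms of the symbol.}
In the temporal gauge, $-\Lapl_A = \partial_t^2 + \kappa\partial_t - T_A(t)$, where $\kappa = \partial_t \log\sqrt{\det g_t}$ and $T_A(t)$ is the connection Laplacian of the slice at distance $t$ from the boundary. The next lemma is the factorisation of Lee and Uhlmann \cite{LU}, carried over to bundles in \cite[Section 3]{cek}. We need a uniform version, so we give a proof in Appendix \ref{app:A}.

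\begin{lemma}\label{lem:factor}
Let $A$ be a connection over a compact Riemannian manifold $\Omega$ with smooth boundary. There is a smooth family $N_A(t)$ of classical pseudodifferential operators (PDOs) of order one on $\partial\Omega$, with principal symbol $-|\xi| Id$, such that
\begin{equation}\label{eq:riccati}
N_A^2 + \partial_t N_A + \kappa N_A \equiv T_A
\end{equation}
modulo smoothing operators. For every solution $u \in H^1(\Omega)$ and every $k$,
\begin{equation}\label{eq:remainder}
\|\nabla^A_\nu u + N_A(0)(u|_{\partial\Omega})\|_{H^k(\partial\Omega)} \leq C_k \|u\|_{H^1(\Omega)}.
\end{equation}
If the bundle is trivial and the connection matrix ranges over a bounded subset of $C^\infty(\Omega)$, then the $C_k$ are uniform and $N_A(0)$ stays in a bounded subset of $\Psi^1$.
\end{lemma}

\begin{lemma}\label{lem:symbol}
Over $\Gamma$, the operator $P = N_A(0) - N_B(0)$ has order zero and principal symbol $i(a \cdot \xi)/|\xi|$. If $a|_{t=0}$ vanishes on an open set, then on that set $P$ has order $-1$ and principal symbol $i(\partial_t a \cdot \xi)/(2|\xi|^2)$.
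\end{lemma}

\begin{proof}
The operator $P(t) = N_A(t) - N_B(t)$ has order zero; write its symbol as $p_0 + p_{-1} + \dotsb$. By \eqref{eq:riccati},
\[
N_A P + P N_B + \partial_t P + \kappa P \equiv T_A - T_B.
\]
By \eqref{eq:local} on the slices, the terms of order one give $-2|\xi|p_0 = -2i\,a \cdot \xi$ for all small $t$. Where $a|_{t=0}$ vanishes on an open set, so do $p_0$ and $T_A - T_B$ at $t = 0$. The terms of order zero at $t=0$ then reduce to $-2|\xi|p_{-1} + \partial_t p_0 = 0$.
\end{proof}

\subsection{Probing data.}
Both symbols in Lemma \ref{lem:symbol} are linear in $\xi$ up to a scalar factor. So it is enough for the datum to be singular in a spanning set of directions, which we express using Dencker's polarisation set \cite{den}.

\begin{definition}
Let $f \in \mathcal{D}'(\Gamma;E)$ and $\xi \in T_x^*\Gamma \setminus 0$. A vector $w \in E_x$ is a \emph{polarisation} of $f$ at $\xi$ if $p(x,\xi)w = 0$ whenever $P$ is a properly supported classical PDO near $x$, with principal symbol $p$, such that $Pf$ is smooth near $x$.

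A finite family $(f_j)$ is \emph{probing} on $\Gamma$ if, for a dense set of $x \in \Gamma$, the tensors $\xi \otimes w$, with $w$ a polarisation of some $f_j$ at $\xi$, span $T_x^*\Gamma \otimes E_x$ over $\mathbb{C}$.
\end{definition}

For $m=1$ and a single $f$, this says that the wave front set spans $T_x^*\Gamma$ for a dense set of $x$.

\begin{prop}\label{prop:boundary}
Let $A$ and $B$ be any connections on bundles identified over $\Gamma$. Let $u_j$ and $v_j$ be solutions for $A$ and $B$ with $u_j = v_j = f_j$ on $\Gamma$, where $(f_j)$ is probing. If each $\nabla^A_\nu u_j - \nabla^B_\nu v_j$ is smooth on an open set $W \subset \Gamma$, then $A$ and $B$ agree to first order on $W$.
\end{prop}

\begin{proof}
Take $\Omega = M$ in Lemma \ref{lem:factor}, and let $P$ be a properly supported representative of $N_A(0) - N_B(0)$ on $W$. By \eqref{eq:remainder} and pseudolocality, each $Pf_j$ is smooth on $W$. By Lemma \ref{lem:symbol}, $(a \cdot \xi)w = 0$ for every polarisation $w$ at $\xi$. Hence $a = 0$ on a dense subset of $W$, and so on $W$. Now $P$ has order $-1$, and the same argument gives $\partial_t a = 0$ on $W$.
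\end{proof}

To construct probing data we use the following test. Angle brackets denote the bilinear pairing on the boundary between sections of $E$ and $E^*$.

\begin{lemma}\label{lem:test}
Let $W \subset \Gamma$ be open, let $\varphi \in C^\infty(W;\mathbb{R})$ satisfy $d\varphi \neq 0$, and let $\sigma \in C^\infty(W;E)$. Suppose that for some $s \in \mathbb{R}$ and some sequence $\lambda \to \infty$,
\begin{equation}\label{eq:test}
\lambda^s e^{-i\lambda\varphi} f \to \sigma \quad \text{in } \mathcal{D}'(W;E).
\end{equation}
Let $P$ be a properly supported classical PDO on $W$, of order $\mu$ and with principal symbol $p$. Then along this sequence
\begin{equation}\label{eq:limit}
\lambda^{s-\mu}\langle Pf, e^{-i\lambda\varphi}\phi\rangle \to \langle p(x,d\varphi)\sigma, \phi\rangle, \qquad \phi \in C_0^\infty(W;E^*).
\end{equation}
In particular, $\sigma(x)$ is a polarisation of $f$ at $d\varphi(x)$ for every $x \in W$.
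\end{lemma}

\begin{proof}
By the standard expansion of a PDO applied to an oscillating function, $\phi_\lambda = \lambda^{-\mu}e^{i\lambda\varphi}\,{}^tP(e^{-i\lambda\varphi}\phi)$ converges to ${}^tp(x,d\varphi)\phi$ in $C_0^\infty(W)$. The left side of \eqref{eq:limit} equals $\langle \lambda^s e^{-i\lambda\varphi}f, \phi_\lambda\rangle$, so \eqref{eq:limit} follows from the Banach-Steinhaus theorem. If $Pf$ is smooth, the left side tends to zero. Applying this on small neighbourhoods of $x$ gives the last claim.
\end{proof}

\begin{ex}\label{ex:f}
Fix an auxiliary metric on $\partial M$. Using coordinate functions and local frames, choose open sets $W_k \subset \partial M$, functions $\varphi_k \in C^\infty(\partial M;\mathbb{R})$ and sections $\sigma_k \in C_0^\infty(W_k;E)$, for $1 \leq k \leq L$, and a number $b \geq 2$, such that:
\begin{enumerate}
\item $1 \leq |d\varphi_k| \leq b/2$ on $W_k$;
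\item the tensors $d\varphi_k \otimes \sigma_k$ span $T_x^*\partial M \otimes E_x$ at every $x \in \partial M$.
\end{enumerate}
Extend these sequences $L$-periodically in $k$. Let $\chi$ be a function in the $C^\infty$ closure of $C_0^\infty(\Gamma)$ that is positive on $\Gamma$. For $s > r$ put
\begin{equation}\label{eq:f}
f = \chi \sum_{k=1}^\infty b^{-ks} e^{ib^k\varphi_k}\sigma_k.
\end{equation}
The series converges in $C^r_\Gamma$. As usual for Weierstrass series, $f \in C^s$ if $s$ is not an integer.

For $k \neq l$ we have $|b^k d\varphi_k - b^l d\varphi_l| \geq \frac12 b^{\max(k,l)}$ on $W_k \cap W_l$. Integration by parts therefore gives, for $\phi \in C_0^\infty(W_l;E^*)$ and any $N > s$,
\[
|\langle b^{ls}e^{-ib^l\varphi_l}f - \chi\sigma_l, \phi\rangle| \leq C_{N,\phi}\sum_{k \neq l} b^{(l-k)s - N\max(k,l)}.
\]
The right side tends to zero as $l \to \infty$. Restricting to $l \equiv k \bmod L$, we obtain \eqref{eq:test} on $W_k \cap \Gamma$ with $\varphi = \varphi_k$ and $\sigma = \chi\sigma_k$. By (2), $f$ is probing on $\Gamma$.
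\end{ex}

\section{Recovering a Yang-Mills connection via unique continuation}

We start with uniqueness for the local Cauchy problem.

\begin{prop}\label{prop:ucp}
Let $g = dt^2 + g_t$ on $W \times [0,\varepsilon)$, where $W \subset \mathbb{R}^{n-1}$ is open. Let $A$ and $B$ be Yang-Mills connection matrices without $dt$ component, such that $A = B$ and $\partial_t A = \partial_t B$ at $t = 0$. Then $A = B$ near $W \times \{0\}$.
\end{prop}

\begin{proof}
Put $a = A - B$ and $\Phi = F_A - F_B$, viewed as arrays of components. The tangential components of \eqref{eq:YM} have the form
\[
\partial_t^2 A_\alpha = \Theta_\alpha(x,t,A,\partial_t A,\partial_x A,\partial_x^2 A),
\]
with $\Theta$ smooth and depending only on $g$. By induction, $a$ vanishes to infinite order at $t=0$. We extend $a$ and $\Phi$ by zero to $t<0$, and extend $g$ smoothly.

Apply $\nabla^A$ to the Bianchi identity, take a trace, commute derivatives and use \eqref{eq:YM}. This expresses $\tr_g \nabla^A\nabla^A F_A$ algebraically in terms of $F_A$ and the curvature of $g$. In components,
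\[
\Delta (F_A)_{jk} = \Xi_{jk}(x,t,A,\partial A,F_A,\partial F_A),
\]
with $\Xi$ smooth and depending only on $g$. Subtract the same equation for $B$, and put $Y = (a,\partial_x a)$. Since $\partial_t a_\alpha = \Phi_{t\alpha}$, near any point $(x_0,0)$ we obtain
\begin{equation}\label{eq:system}
|\Delta\Phi| + |\partial_t Y| \leq C(|\Phi| + |\partial\Phi| + |Y|).
\end{equation}

Use \eqref{eq:carleman} with $\varrho_0 = -t - |x-x_0|^2$, on a small ball $U$ about $(x_0,0)$. Since $\partial_t\varrho \leq -c < 0$ on $U$, the identity
\[
\tau\int (-\partial_t\varrho)\, e^{2\tau\varrho}|Z|^2\,dx\,dt = \re\int e^{2\tau\varrho}\,\overline{Z}\,\partial_t Z\,dx\,dt
\]
gives $\tau\|e^{\tau\varrho}Z\| \leq C\|e^{\tau\varrho}\partial_t Z\|$ for $Z \in C_0^\infty(U)$.

Let $\eta \in C_0^\infty(U)$ equal one near $(x_0,0)$. On $\supp(d\eta) \cap \{t \geq 0\}$ we have $\varrho \leq \varrho_1$ for some $\varrho_1 < 1 = \varrho(x_0,0)$. Set
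\[
I(\tau) = \|e^{\tau\varrho}\eta\Phi\|^2 + \|e^{\tau\varrho}\partial(\eta\Phi)\|^2 + \|e^{\tau\varrho}\eta Y\|^2.
\]
The two weighted estimates and \eqref{eq:system} yield $\tau I(\tau) \leq CI(\tau) + Ce^{2\tau\varrho_1}$. Letting $\tau \to \infty$, we find that $\eta Y = 0$ on $\{\varrho > \varrho_1\}$. Thus $a = 0$ near $(x_0,0)$.
\end{proof}

By a \emph{normal ball} we mean an open geodesic ball in the interior $M^\circ$ onto which the exponential map at the centre is a diffeomorphism.

\begin{lemma}\label{lem:ball}
Let $A$ and $B$ be Yang-Mills. A parallel isomorphism $H: E' \to E$ defined near $y \in M^\circ$ extends, as a parallel isomorphism, to every normal ball centred at $y$.
\end{lemma}

\begin{proof}
Choose bases of $E'_y$ and $E_y$ that correspond under $H(y)$, and extend them over the ball by radial parallel transport. In these frames $H = Id$ near $y$, so $A = B$ near $y$. Let $\rho$ be the largest radius such that $A = B$ on the open ball of radius $\rho$.

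Suppose that $\rho$ is less than the radius of the normal ball. Both connection matrices have no radial component, and they agree with all derivatives on the sphere of radius $\rho$. By Proposition \ref{prop:ucp} in polar coordinates and compactness of the sphere, $A = B$ on a larger ball, a contradiction. So the identity matrix is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
By Proposition \ref{prop:ucp}, $A = B$ in temporal gauges on some $U_0 = W_0 \times [0,\varepsilon)$, where $W_0 \subset W$ is a ball about $p$. Let $H_0$ be the parallel isomorphism over $U_0$ given by the identity matrix. The section $u_j - H_0v_j$ is a solution for $A$ on $U_0$ with zero Cauchy data on $W_0$, so it vanishes.

Let $\mathcal{H}$ be the space of germs, at points of $M^\circ$, of parallel isomorphisms $H: E' \to E$ that satisfy $Hv_j = u_j$ for all $j$. We claim that $\mathcal{H} \to M^\circ$ is a covering map. Every point of $M^\circ$ has a connected open neighbourhood $U$ such that each $y \in U$ is the centre of a normal ball containing $U$. By Lemma \ref{lem:ball}, every germ at a point of $U$ extends uniquely to a parallel isomorphism over $U$. The relations $Hv_j = u_j$ persist by the UCP, because $Hv_j - u_j$ is a solution for $A$. So $U$ is evenly covered, which proves the claim.

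Since $M^\circ$ is connected, we may count the sheets over the simply connected set $W_0 \times (0,\varepsilon)$. One of them is $H_0$. Any sheet $H$ extends smoothly to $U_0$, and $HH_0^{-1} - Id$ is then an $A$-parallel endomorphism that annihilates all the $u_j$. By (N), $H = H_0$.

Thus the covering has exactly one sheet, which is a parallel isomorphism $H$ over $M^\circ$. It extends smoothly to $M$ and equals the identity on $W_0$. In the unitary case it is unitary at $p$, and hence everywhere.
\end{proof}

\begin{theorem}\label{thm:general}
Let $A$ and $B$ be Yang-Mills connections, not necessarily unitary, on bundles $E$ and $E'$ identified over $\Gamma$. Let $u_j$ and $v_j$ be solutions for $A$ and $B$ with $u_j = v_j = f_j$ on $\Gamma$, where $(f_j)$ is probing. Suppose that $\nabla^A_\nu u_j = \nabla^B_\nu v_j$ for all $j$ on some non-empty open set $W \subset \Gamma$. Then there is an isomorphism $H: E' \to E$ with $H|_\Gamma = Id$ and $H^*A = B$. It is unitary if $A$, $B$ and the identification are.
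\end{theorem}

\begin{proof}
By Proposition \ref{prop:boundary}, $A$ and $B$ agree to first order on $W$. Suppose that a smooth endomorphism $T$ over an open subset of $\Gamma$ annihilates all the $f_j$. As a PDO of order zero it annihilates their polarisations, which span the fibre on a dense set. Hence $T = 0$.

Taking traces on the boundary, this shows that (N) holds at any $p \in W$. Theorem \ref{thm:cont} gives $H$ with $H^*A = B$ and $Hv_j = u_j$. Then $(H - Id)f_j = 0$ on $\Gamma$, so $H|_\Gamma = Id$ by the same observation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Apply Theorem \ref{thm:general} to the section of Example \ref{ex:f}. The last assertion follows from Lemma \ref{lem:generic}.
\end{proof}

\begin{rem}[Topological remarks]
Without the conditions $Hv_j = u_j$, the covering argument shows that Yang-Mills connections that agree to first order on an open piece of the boundary are locally isomorphic everywhere. If $M$ is simply connected, they are isomorphic. In that case, by Proposition \ref{prop:boundary}, the singularities of $\Lambda_A f$ already determine the isomorphism class of $A$.
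\end{rem}

\begin{rem}[The Yang-Mills equation is needed]\label{rem:YM}
Let $n \geq 3$ and $m \geq 2$, and let $u$ be any solution for a unitary connection $A$. Consider skew-Hermitian $1$-forms $c$ with $cu = 0$ and $c \cdot \nabla^A u = 0$. Where $u \neq 0$, the first condition leaves $n(m-1)^2$ real parameters at each point, and the second imposes at most $2(m-1)$ real conditions. So there is a smooth $c \neq 0$ of this kind, supported in a small interior ball on which the rank of these conditions is constant.

Then $u$ is a solution for $B = A + \sin(\tau x^k)c$, with the same Cauchy data. For a suitable coordinate $x^k$, $\sup|F_B| \to \infty$ as $\tau \to \infty$. Thus no single measurement determines $A$ among all unitary connections.
\end{rem}

\section{Lipschitz stability}

In this section $\Gamma = \partial M$, and $f$ and $s$ are as in Theorem \ref{thm:stab}. We write $\iota^*$ for the pullback of forms to $\partial M$ and $(\cdot,\cdot)$ for $L^2(M)$ inner products. The first step is a single-measurement form of the Lipschitz stability at the boundary found in \cite{SyU}.

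\begin{lemma}\label{lem:bstab}
There is $C$ such that for all unitary connections $A$ and $B$ on $E$,
\[
\|\iota^*(A-B)\|_{L^\infty(\partial M)} \leq C\|\Lambda_A f - \Lambda_B f\|_{C^s(\partial M)}.
\]
\end{lemma}

\begin{proof}
Put $h = \Lambda_A f - \Lambda_B f$ and $N = \lceil s \rceil$. Mollifying at scale $1/\lambda$, write $h = h_1 + h_2$ with
\[
\lambda^{s-N}\|h_1\|_{C^N} + \|h_1\|_{C^{N-1}} + \lambda^s\|h_2\|_{C^0} \leq C\|h\|_{C^s}.
\]
Let $\phi \in C_0^\infty(W_k;E^*)$, and integrate by parts $N$ times in $\langle h_1, e^{-i\lambda\varphi_k}\phi\rangle$. The terms in which fewer than $N$ derivatives fall on $h_1$ are $O(\lambda^{-N}) = o(\lambda^{-s})$. Therefore
\[
\limsup_{\lambda\to\infty}\lambda^s|\langle h, e^{-i\lambda\varphi_k}\phi\rangle| \leq C\|h\|_{C^s}\|\phi\|_{L^1}.
\]
With $P$ as in Lemma \ref{lem:symbol}, $h + Pf$ is smooth. So \eqref{eq:limit} gives $|(a \cdot d\varphi_k)\sigma_k| \leq C\|h\|_{C^s}$ on $\partial M$, where $a|_{t=0} = \iota^*(A-B)$. We conclude by property (2) in Example \ref{ex:f} and compactness of $\partial M$.
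\end{proof}

Let $J_A$ be the linearisation at $A$ of the map $A \mapsto D_A^*F_A$. It equals $D_A^*D_A$ plus a term of order zero. Expanding $F_{A+c} = F_A + D_Ac + c \wedge c$, we see that if $A$ and $A+c$ are both Yang-Mills, then pointwise
\begin{equation}\label{eq:jacobi}
|J_A c| \leq C|c|\,(|\nabla^A c| + |c|^2).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $A$ be a unitary Yang-Mills connection, and let $u$ be the solution with boundary value $f$. Let $c$ be a smooth skew-Hermitian $1$-form with $J_Ac = 0$, such that
\begin{equation}\label{eq:lin}
(cu, \nabla^A z) + (\nabla^A u, cz) = 0
\end{equation}
for every smooth solution $z$ for $A$. Then $c = D_A\gamma$ for a smooth endomorphism $\gamma$ with $\gamma|_{\partial M} = 0$.
\end{lemma}

\begin{proof}
On $E \oplus E$ consider the connections
\[
\mathbb{A} = \begin{pmatrix} A & 0 \\ 0 & A\end{pmatrix}, \qquad \mathbb{B} = \begin{pmatrix} A & c \\ 0 & A \end{pmatrix}.
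\]
Their difference is $c$ tensored with a matrix of square zero. Hence the Yang-Mills equation for $\mathbb{B}$ reduces to that for $A$ together with $J_Ac = 0$, and both connections are Yang-Mills.

Let $w \in H_0^1(M;E)$ solve
\[
(\nabla^A w + cu, \nabla^A\zeta) + (\nabla^A u, c\zeta) = 0 \quad \text{for all } \zeta \in H_0^1(M;E).
\]
For a smooth solution $z$ we have $(\nabla^A w, \nabla^A z) = 0$, so by \eqref{eq:lin} this identity also holds for $\zeta = z$. By density it holds for all $\zeta \in H^1(M;E)$. As $c$ is skew-Hermitian, this says that $(w,u)$ is a solution for $\mathbb{B}$ with the same Cauchy data as the solution $(0,u)$ for $\mathbb{A}$. Also, $(u,0)$ is a solution for both connections, with the same Cauchy data.

By Lemma \ref{lem:test}, the family $(f,0)$, $(0,f)$ is probing. Theorem \ref{thm:general} gives $H$ with $H^*\mathbb{A} = \mathbb{B}$ and $H|_{\partial M} = Id$. The first row of this equation reads $D_AH_{11} = 0$ and $D_AH_{12} = H_{11}c$. So $H_{11} = Id$, and we take $\gamma = H_{12}$.
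\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $d(A,B)$ be the infimum of $\|H^*A - B\|_{L^2}$ over smooth unitary $H$ with $H|_{\partial M} = Id$, and put $\epsilon(A,B) = \|\Lambda_A f - \Lambda_B f\|_{C^s}$. Both quantities are unchanged if such an $H$ is applied to $B$. By Theorem \ref{thm:one} it suffices to prove $d \leq C\epsilon$ on $\mathcal{K} \times \mathcal{K}$. Suppose instead that $d(A_j,B_j) > j\epsilon_j$, where $\epsilon_j = \epsilon(A_j,B_j)$. Since $d$ is bounded, $\epsilon_j \to 0$.

\emph{Step 1: fixing the gauge.} Along a subsequence, $A_j$ and $B_j$ converge in $C^\infty$ to Yang-Mills connections $A$ and $B$ with $\Lambda_A f = \Lambda_B f$. By Theorem \ref{thm:one}, after a fixed gauge transformation of the $B_j$ we may assume that $B = A$.

The operator $D_A^*D_A$ with Dirichlet conditions is invertible on skew-Hermitian endomorphisms. The implicit function theorem therefore gives $\gamma_j \to 0$ in $C^{3,1/2}$, vanishing on $\partial M$, with $D_{A_j}^*((e^{\gamma_j})^*B_j - A_j) = 0$. By elliptic regularity $\gamma_j$ is smooth. Replacing $B_j$ by $(e^{\gamma_j})^*B_j$, we have $B_j - A_j \to 0$ in $C^2$. Put
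\[
\delta_j = \|B_j - A_j\|_{L^2} > j\epsilon_j, \qquad c_j = (B_j - A_j)/\delta_j.
\]
By Lemma \ref{lem:bstab} and \eqref{eq:jacobi},
\begin{equation}\label{eq:cj}
\|c_j\|_{L^2} = 1, \qquad D_{A_j}^*c_j = 0, \qquad \|J_{A_j}c_j\|_{L^2} \to 0, \qquad \|\iota^*c_j\|_{L^\infty} \to 0.
\end{equation}

\emph{Step 2: compactness.} Let $L_j = D_{A_j}^*D_{A_j} + D_{A_j}D_{A_j}^* + 1$ on $1$-forms, with the relative boundary conditions $\iota^*\zeta = 0$ and $D_{A_j}^*\zeta|_{\partial M} = 0$. This boundary problem is elliptic, since it differs by lower order terms from the one for the Hodge Laplacian \cite[Section 5.9]{tay}. It is self-adjoint and bounded below by $1$. So its inverse $G_j: L^2 \to H^2$ is bounded, uniformly in $j$.

By \eqref{eq:cj}, $L_jc_j$ is bounded in $L^2$, so $c_j'' = G_jL_jc_j$ is bounded in $H^2$. The difference $c_j' = c_j - c_j''$ satisfies $L_jc_j' = 0$, $\iota^*c_j' = \iota^*c_j$ and $D_{A_j}^*c_j'|_{\partial M} = 0$. Apply Green's formula to $c_j'$ and $\zeta = G_jc_j'$. The only boundary term left pairs $\iota^*c_j'$ with $(D_{A_j}\zeta)(\nu,\cdot)$, so
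\[
\|c_j'\|_{L^2}^2 \leq C\|\iota^*c_j\|_{L^2(\partial M)}\|\zeta\|_{H^2} \leq C\|\iota^*c_j\|_{L^2(\partial M)}\|c_j'\|_{L^2}.
\]
Thus $c_j' \to 0$ in $L^2$. Along a subsequence, $c_j \to c$ in $L^2$, where $c \in H^2$ satisfies
\[
\|c\|_{L^2} = 1, \qquad J_Ac = 0, \qquad D_A^*c = 0, \qquad \iota^*c = 0.
\]
By regularity for the same boundary problem, $c$ is smooth.

\emph{Step 3: the limit of the measurement.} Let $z$ be a smooth solution for $A$. Let $z_j$ be the solution for $A_j$ with the same boundary value, and let $v_j$ be the solution for $B_j$ with boundary value $f$. Then $z_j \to z$ in $C^1$ and $v_j \to u$ in $H^1$, where $u$ is as in Lemma \ref{lem:linear}. By Green's formula,
\begin{align*}
(\Lambda_{B_j}f - \Lambda_{A_j}f, z)_{L^2(\partial M)} &= (\nabla^{B_j}v_j, \nabla^{B_j}z_j) - (\nabla^{A_j}v_j, \nabla^{A_j}z_j)\\
&= \delta_j\big[(c_jv_j, \nabla^{A_j}z_j) + (\nabla^{B_j}v_j, c_jz_j)\big].
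\end{align*}
The left side is $O(\epsilon_j) = o(\delta_j)$, so \eqref{eq:lin} holds in the limit. By Lemma \ref{lem:linear}, $c = D_A\gamma$ with $\gamma|_{\partial M} = 0$. But then $\|c\|^2_{L^2} = (D_A^*c,\gamma) = 0$, a contradiction.
\end{proof}

\section{The case of smooth data}

\begin{proof}[Proof of Theorem \ref{thm:smooth} (a)]
By pseudolocality, $\psi_j = \Lambda_A f_j$ is smooth wherever $f_j$ is. So on some non-empty open subset of $\Gamma$ the $f_j$ and $\psi_j$ span a smooth subbundle of rank at most $2N < m$. Near a point of this set, choose a smooth unit section $e$ of $E$ whose boundary values are orthogonal to the subbundle. Let $\pi$ be the orthogonal projection onto $e$. Let $\theta$ be a real bump function supported there, such that $e^{i\theta}$ equals $1$ at some point of $\Gamma$ but not on all of $\Gamma$. Put
\[
h = Id + (e^{i\theta}-1)\pi, \qquad B = h^*A.
\]
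Then $h$ is unitary and fixes all $f_j$ and $\psi_j$, so $\Lambda_B f_j = h^{-1}\Lambda_A(hf_j) = \psi_j$. Suppose that $H^*A = B$ and $H|_\Gamma = Id$. Then $H$ and $h$ are parallel and agree at a point, so they are equal. This contradicts $h|_\Gamma \neq Id$.
\end{proof}

For part (b), we show that the first $nm$ responses control all derivatives of the connection near a boundary point. A further datum can then be smooth and yet rougher than every connection compatible with them. We use the harmonic frames of \cite[Lemma 4.1]{cek}.

Choose $f_1, \dotsc, f_m \in C^\infty_\Gamma$ that form a frame over a dense open subset of $\Gamma$. To do so, take frames over countably many disjoint open sets with dense union, multiply each by a small function that is positive exactly on its set, and add. Fix a point $p$ of this dense set and boundary normal coordinates centred at $p$. Choose the remaining data so that near $p$
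\[
f_{\alpha m + j} = x^\alpha f_j, \qquad 1 \leq \alpha \leq n-1, \quad 1 \leq j \leq m.
\]

Fix $\psi_1, \dotsc, \psi_{nm}$. Call a unitary Yang-Mills connection $A$, on any bundle identified with $E$ near $\overline{\Gamma}$, \emph{admissible} if $\Lambda_A f_j = \psi_j$ on $\Gamma$ for $1 \leq j \leq nm$. The corresponding solutions $u_j$ are smooth, and $u_1, \dotsc, u_m$ form a frame near $p$. In this frame, let $X$ be the connection matrix of $A$, and let $V_\alpha$ be the matrix with columns $u_{\alpha m+1}, \dotsc, u_{\alpha m+m}$.

The constant vectors are solutions, so \eqref{eq:local} gives $\dv X + X \cdot X = 0$. We use this to eliminate the term $d(\dv X)$ from \eqref{eq:YM}, and also insert it in \eqref{eq:local}. The result is
\begin{equation}\label{eq:XV}
\Delta X_i = Q_i(x,t,X,\partial X), \qquad \Delta V_\alpha + 2X \cdot dV_\alpha = 0,
\end{equation}
with $Q$ smooth and depending only on $g$. Let $\Psi_\alpha$ be the matrix of $(\psi_{\alpha m+j})_{j=1}^m$ in the frame $f_1, \dotsc, f_m$, for $0 \leq \alpha \leq n-1$. At $t = 0$,
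\begin{equation}\label{eq:bc}
X_t = -\Psi_0, \qquad V_\alpha = x^\alpha Id, \qquad \partial_t V_\alpha = x^\alpha\Psi_0 - \Psi_\alpha.
\end{equation}
These boundary values are the same for all admissible $A$. The block matrix $\mathbf{V} = (\partial_\beta V_\alpha)_{\beta,\alpha}$ is the identity at $t=0$.

Let $\mathbb{D}_\rho$ be the closed coordinate half-ball of radius $\rho$ about $p$. For large $R \in \mathbb{N}$, let $\mathcal{A}_R$ consist of the admissible $A$ for which $u_1, \dotsc, u_m$ is a frame on $\mathbb{D}_{1/R}$ and
\[
\|X\|_{C^2} + \sum_\alpha\|V_\alpha\|_{C^4} + \|\mathbf{V}^{-1}\|_{C^0} \leq R \quad \text{on } \mathbb{D}_{1/R}.
\]
Every admissible connection lies in $\mathcal{A}_R$ for all sufficiently large $R$.

\begin{lemma}\label{lem:bootstrap}
As $A$ ranges over $\mathcal{A}_R$, the matrix $X$ stays bounded in $C^\infty(\mathbb{D}_{1/(2R)})$.
\end{lemma}

\begin{proof}
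We use the local Schauder estimates up to the boundary for the Dirichlet problems of $\Delta$ and $\Delta^2$ \cite[Section 7]{ADN}. Suppose that on some half-ball $X$ is bounded in $C^{k,1/2}$ and the $V_\alpha$ are bounded in $C^{k+2,1/2}$. This holds for $k=1$. We gain one derivative on any smaller half-ball.

By \eqref{eq:XV}, $\Delta X_i$ is bounded in $C^{k-1,1/2}$. So by \eqref{eq:bc}, $X_t$ is bounded in $C^{k+1,1/2}$. Next,
\[
\Delta^2V_\alpha = -2\Delta(g^{ij}X_i\,\partial_jV_\alpha).
\]
Second derivatives of $X$ enter the right side only through $\Delta X_i$, and at most three derivatives of $V_\alpha$ occur. The right side is therefore bounded in $C^{k-1,1/2}$. Both $V_\alpha$ and $\partial_tV_\alpha$ are prescribed at $t=0$, so $V_\alpha$ is bounded in $C^{k+3,1/2}$. Finally, the right side of
\[
g^{\beta\gamma}X_\gamma\,\partial_\beta V_\alpha = -\tfrac12\Delta V_\alpha - X_t\,\partial_tV_\alpha
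\]
is bounded in $C^{k+1,1/2}$. Multiplying on the right by $\mathbf{V}^{-1}$, we bound the tangential components $X_\gamma$ in $C^{k+1,1/2}$. The lemma follows by induction, with radii decreasing to $1/(2R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth} (b)]
For each $R$ choose a smooth compact domain $\Omega \subset \mathbb{D}_{1/(2R)}$ whose boundary contains a neighbourhood $W'$ of $p$ in $\Gamma$. Choose a neighbourhood $W \Subset W'$ of $p$, and $\eta \in C_0^\infty(W')$ equal to one near $\overline{W}$. We trivialise the bundle of each $A \in \mathcal{A}_R$ over $\Omega$ by $u_1, \dotsc, u_m$. Over $W'$ this is the fixed frame $f_1, \dotsc, f_m$. By Lemmas \ref{lem:factor} and \ref{lem:bootstrap},
\[
\mathcal{P}_R = \{(N_A(0) - N_B(0))\eta : A, B \in \mathcal{A}_R\}
\]
is a bounded subset of $\Psi^1(\partial\Omega)$.

Let $A, B \in \mathcal{A}_R$, with corresponding operator $P \in \mathcal{P}_R$. Let $u$ and $v$ be solutions for $A$ and $B$ with the same Cauchy data on $W'$, with Dirichlet datum $f_0$, and with $H^1(\Omega)$ norms at most $R' \in \mathbb{N}$. By \eqref{eq:remainder} and the uniform pseudolocality of a bounded family of PDOs, $Pf_0|_W$ lies in a bounded set $\mathcal{S}_{R,R'} \subset C^\infty(W)$. This set does not depend on $A$, $B$, $u$, $v$ or $f_0$. Apply Lemma \ref{lem:baire} to each pair $(\mathcal{P}_R, \mathcal{S}_{R,R'})$, and take $f_0$ in the intersection of the countably many residual sets.

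Now let $A$ and $B$ be admissible, with $\Lambda_A f_0 = \Lambda_B f_0$ on $\Gamma$. For suitable $R$ and $R'$ we are in the situation above, so $P$ is smoothing on $W$. By Lemma \ref{lem:symbol}, $A$ and $B$ agree to first order on $W$. The solutions $u_1, \dotsc, u_m$ satisfy (N) at $p$. Theorem \ref{thm:cont} gives a unitary $H$ with $H^*A = B$ and $Hf_j = f_j$ on $\Gamma$ for $1 \leq j \leq m$. These sections form a frame on a dense subset of $\Gamma$, so $H|_\Gamma = Id$.
\end{proof}

\appendix

\section{Factorisation with uniform bounds}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
We work on a collar $\partial\Omega \times [0,\varepsilon]$, with a fixed quantisation. An operator $N$ with principal symbol $-|\xi|Id$ solves \eqref{eq:riccati} up to an error of order one. Suppose that the error $N^2 + \partial_tN + \kappa N - T_A$ has order $j$ and principal symbol $q$. Adding to $N$ an operator with principal symbol $q/(2|\xi|)$ lowers the order of the error by one. Asymptotic summation gives $N = N_A$, with a smoothing error $S(t)$. For a bounded family of connections every step is uniformly bounded, so the same cut-offs can be used in the summation. Then $N$ and $S$ stay bounded in $\Psi^1$ and $\Psi^{-\infty}$.

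Let $u$ be a solution and put $w = (\partial_t - N)u$, which is smooth for $t > 0$. By \eqref{eq:riccati},
\[
(\partial_t + \kappa + N)w = -Su.
\]
The principal symbol of $N$ is a negative scalar, so G\aa rding's inequality gives
\[
-\frac{d}{dt}\|w\|^2_{H^k(\partial\Omega)} \leq C_k\big(\|w\|^2_{H^k(\partial\Omega)} + \|u\|^2_{L^2(\partial\Omega)}\big).
\]
By interior regularity, $\|w(\varepsilon)\|_{H^k} \leq C_k\|u\|_{H^1(\Omega)}$. By Gronwall's inequality, the same bound holds for $w(t)$, uniformly in $0 < t \leq \varepsilon$.

Finally, $u$ and $\partial_tu$ are continuous up to $t=0$ with values in $H^{-1}(\partial\Omega)$, because $\partial_t u \in L^2$ and $\partial_t^2u \in L^2((0,\varepsilon);H^{-1}(\partial\Omega))$. So $w(t) \to -\nabla^A_\nu u - N(0)(u|_{\partial\Omega})$ in distributions as $t \to 0$, and \eqref{eq:remainder} follows. All constants are uniform over bounded families.
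\end{proof}

\section{Two category arguments}\label{app:B}

\begin{lemma}\label{lem:generic}
For finite $r$, the probing sections contain a residual subset of $C^r_\Gamma$.
\end{lemma}

\begin{proof}
We use the notation of Example \ref{ex:f}. Let $\|\cdot\|_k$ be the norm dual to the $C^{r+2}$ norm on $C_0^\infty(W_k;E^*)$. For $1 \leq k \leq L$ and $l \in \mathbb{N}$, consider the open set of $f \in C^r_\Gamma$ such that
\[
\|\lambda^{r+1}e^{-i\lambda\varphi_k}f - \chi\sigma_k\|_k < 1/l \quad \text{for some } \lambda > l.
\]
Given $h \in C_0^\infty(\Gamma;E)$, the section $f = h + \lambda^{-r-1}e^{i\lambda\varphi_k}\chi\sigma_k$ tends to $h$ in $C^r$ as $\lambda \to \infty$. For this $f$ the norm above is $O(\lambda^{-1})$, by $r+2$ integrations by parts. So these open sets are dense. By Lemma \ref{lem:test}, every $f$ in their intersection is probing.
\end{proof}

\begin{lemma}\label{lem:baire}
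Let $W \subset \Gamma$ be a coordinate patch. Let $\mathcal{P}$ be an equicontinuous family of linear maps $C^\infty_\Gamma \to C^\infty(W;E)$, each of which restricts to a classical PDO on $W$. Let $\mathcal{S} \subset C^\infty(W;E)$ be bounded. Then for every $f$ in a residual subset of $C^\infty_\Gamma$, any $P \in \mathcal{P}$ with $Pf \in \mathcal{S}$ is smoothing on $W$.
\end{lemma}

\begin{proof}
Fix $l \in \mathbb{N}$ and a rational $\xi \neq 0$. Fix $\sigma$ and $\phi$ in countable dense subsets of $C_0^\infty(W;E)$ and $C_0^\infty(W;E^*)$. Put $\sigma_\lambda = e^{i\lambda x\cdot\xi}\sigma$ and $\phi_\lambda = e^{-i\lambda x\cdot\xi}\phi$, where $x \cdot \xi = x^\alpha\xi_\alpha$, and let
\[
\mathcal{P}' = \{P \in \mathcal{P} : |\langle P\sigma_\lambda,\phi_\lambda\rangle| \geq \lambda^{-l} \text{ for all } \lambda \geq l\}.
\]
If $P$ is not smoothing on $W$, then the first non-zero term of its symbol shows that $P$ belongs to one of these countably many sets $\mathcal{P}'$.

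The function $\omega(\lambda) = \sup_{h \in \mathcal{S}}|\langle h,\phi_\lambda\rangle|$ is $O(\lambda^{-\infty})$. By equicontinuity, the set
\[
\mathcal{O} = \Big\{f \in C^\infty_\Gamma : \inf_{P \in \mathcal{P}'}|\langle Pf,\phi_\lambda\rangle| > \omega(\lambda) \text{ for some } \lambda\Big\}
\]
is open. If $f \in \mathcal{O}$ and $P \in \mathcal{P}'$, then $Pf \notin \mathcal{S}$. It remains to show that $\mathcal{O}$ is dense.

Given $h \in C^\infty_\Gamma$, the set $\mathcal{P}h$ is bounded, so $\omega_h(\lambda) = \sup_{P \in \mathcal{P}}|\langle Ph,\phi_\lambda\rangle|$ is also $O(\lambda^{-\infty})$. For $\lambda \geq l$ the section
\[
h + \lambda^l\big(\omega(\lambda) + \omega_h(\lambda) + e^{-\lambda}\big)\sigma_\lambda
\]
lies in $\mathcal{O}$, and it tends to $h$ in $C^\infty$ as $\lambda \to \infty$.
\end{proof}

\end{document}
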